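# Hydrogen liquid-liquid transition: the exact fitting error that separates a crossover from a first-order transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order of the molecular-to-atomic liquid-liquid transition (LLT) in hydrogen is now inferred from machine-learning interatomic potentials (MLIPs), and potentials of similar accuracy give opposite answers. We determine exactly how much error a supercritical MLIP can tolerate. The smallest energy error per atom that allows a given volume jump is half the largest gap between the model's free energy and its chord across that jump. Below this threshold the jump is excluded in the thermodynamic limit. Above it, we construct finite-range potentials that provably have the jump. For the jumps reported in hydrogen, the threshold is at most 0.2–0.9 meV per atom, four to ten times below the test errors of the supercritical models. Their accuracy therefore does not establish that the *ab initio* LLT is supercritical. We give a three-point test that can exclude a jump of any prescribed size.

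***Introduction.*** At megabar pressures, fluid hydrogen turns from a molecular insulator into an atomic metal, a change that enters models of giant planets [1]. Experiments have not fixed the order of this LLT. *Ab initio* molecular dynamics with the Perdew-Burke-Ernzerhof (PBE) functional points to a first-order line [2], but relies on small cells and short runs.

MLIPs lifted these limits without bringing agreement. Cheng *et al.* found a crossover [3], with a model whose accuracy was disputed [4]. Istas *et al.* found a first-order transition in PBE hydrogen up to $T_c=1250\pm50$ K [5]. Tenti *et al.* fitted a MACE potential to the same functional, obtained a crossover from 950 K upward, and concluded that the LLT is supercritical everywhere above melting [6]. Most recently, Goswami *et al.* fitted two MLIPs to one quantum Monte Carlo (QMC) data set [7]. Both have a first-order LLT, with classical critical temperatures of 2095 and 2478 K. They suggested that interactions beyond the size of the training cells may cause the difference.

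Each of these conclusions concerns a fitted potential. To transfer it to the reference, one must know how large an error the order of a transition can withstand. Small perturbations of *infinite* range are known to create transitions [8,9], but MLIPs have finite range. Coexistence at finite range has been proved for a perturbed ideal gas [10], for interactions that become linear in the particle number in homogeneous regions [11], and for particles whose short-range forces act only within fixed boxes [12]. None of these settings includes a dense liquid described by an MLIP.

Here we solve the problem for every finite-range potential with a hard core. This gives the optimal error-controlled form of the statement of Ref. [6]. We do not determine the order of the LLT in PBE or real hydrogen, and we report no simulations.

***Stability margin from first principles.*** We consider classical nuclei at a fixed temperature. Call a potential *local* if it consists of a hard core and a sum $U=\sum_iU_i$, where $U_i$ is a bounded, translation- and rotation-invariant function of the atoms within a distance $r_0$ of atom $i$. A message-passing MLIP is local once a core, too small to be reached in practice, is added. In Ref. [6], $r_0=6$ Å. We measure errors by $\|W\|=\sup|W|/N$, taken over all configurations of any number $N$ of atoms. This norm bounds the root mean squared error (RMSE) per atom on every test set.

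Let $f(v)$ be the free energy per atom at volume $v$ per atom, in the thermodynamic limit. It is convex, and a volume jump is an interval on which it is affine. For $v_1<v_2$, define the *margin*

$$
M=\max_{0\le\theta\le1}\big[\theta f(v_1)+(1-\theta)f(v_2)-f(v_\theta)\big],\qquad v_\theta=\theta v_1+(1-\theta)v_2 . \tag{1}
$$

It can be obtained by integrating the model's pressure along the isotherm. Fix the maximizing $\theta$, let $\phi=(U_{\rm ref}-U)/N$ be the error per atom, and set

$$
\Gamma=\langle\phi\rangle^{\rm model}_{v_\theta}-\theta\langle\phi\rangle^{\rm ref}_{v_1}-(1-\theta)\langle\phi\rangle^{\rm ref}_{v_2}. \tag{2}
$$

The averages are canonical, in the limit $N\to\infty$.

**Theorem 1.** *If the reference has a coexistence interval containing $[v_1,v_2]$, then $M\le\Gamma\le2\|U_{\rm ref}-U\|$.*

*Proof.* Let $d=f_{\rm ref}-f$. Since $f_{\rm ref}$ is affine on the interval, $M=d(v_\theta)-\theta d(v_1)-(1-\theta)d(v_2)$. The Gibbs-Bogoliubov inequality gives $\langle\phi\rangle_v^{\rm ref}\le d(v)\le\langle\phi\rangle_v^{\rm model}$. Use the upper bound at $v_\theta$ and the lower bound at $v_1$ and $v_2$. ∎

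The proof also holds for quantum nuclei. If the error is at most $\varepsilon$ and the model's bulk modulus is at least $K_{\min}$, then $M\ge K_{\min}\Delta v^2/8v_2$, where $\Delta v=v_2-v_1$. Any jump of the reference then satisfies

$$
\Delta v\le4\sqrt{\varepsilon v_2/K_{\min}} . \tag{3}
$$

***LLT at finite range: the exact threshold.*** Theorem 1 is elementary, and one might expect locality to give a much stronger bound. Our main result is that it gives no improvement.

Let $J\ge0$ be a smooth radial function of unit integral, supported in the ball of radius $1/4$, and put $J_R(x)=R^{-3}J(x/R)$. Consider the embedding energy

$$
W=\int\bar\rho(x)\,u\big(1/\bar\rho(x)\big)\,d^3x,\qquad\bar\rho(x)=\sum_iJ_R(x-r_i). \tag{4}
$$

For bounded $u$ this is a sum of atomic energies of range $R/2$, so $U+W$ is local.

**Theorem 2.** *Let $U$ be local, with $f$ strictly convex on an open interval containing $[v_1,v_2]$. For every $\eta>0$ there is a smooth $u$ such that, for all sufficiently large finite $R$:*

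1. *$\|W\|\le M/2+\eta$, and the force due to $W$ on any atom is at most $C/R$.*
2. *$U+W$ has a first-order transition whose coexistence interval contains $[v_1,v_2]$.*

The hypothesis says only that the model is supercritical. Together, the two theorems give

$$
\inf\big\{\|U'-U\|:\ U'\text{ local, with coexistence across }[v_1,v_2]\big\}=\tfrac12M . \tag{5}
$$

The two coexisting phases can be made arbitrarily close, in relative entropy per atom, to the model's own liquids on either side of the interval.

The proof is in the Supplemental Material (SM). The difficulty is that a dense liquid admits no known convergent expansion, whereas the usual Pirogov-Sinai treatment of asymmetric coexistence relies on one [13,14]. We replace the expansion by an entropy inequality for randomly overlaid copies of a finite sample. This requires no assumption on correlations in the liquid.

First-order models are fragile as well. An arbitrarily small repulsive term of finite range reduces their jumps below any prescribed size. This follows as in Ref. [9] and is shown in the SM.

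***LLT at finite range: forces and pressures.*** On a fixed periodic cell, Eq. (4) tends to $Nu(V/N)$ as $R\to\infty$, and this exerts no force. In that limit, $U$ and $U+W$ generate the same constant-volume trajectories. The isochoric heat capacity, structure factor and molecular fraction at the simulated sizes are then identical for a supercritical potential and a first-order one. Among the diagnostics of Ref. [6], only the pressure distinguishes them.

Fitting the virial pressure does not close this gap. Let $a_i\in[0,1]$ be a local bond descriptor unchanged by dilation, such as a function of the ratio of the two shortest distances from atom $i$. Let $m$ be its mean over the atoms, with equilibrium values $m_1<m_2$ at $v_1$ and $v_2$. Under a nondegeneracy assumption stated in the SM, a finite-range term built from $m$ creates a jump from $m_1$ to $m_2$ with $\|W\|\le M/2+\eta$. Its virial pressure on a fixed cell tends to zero.

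This second term does change the forces. For a parabolic free energy in $m$, the change is at most $4M/(m_2-m_1)$ times the gradient of $\sum_ia_i$. With $m_2-m_1\approx0.5$ [6] and the margins below, we estimate that this gradient would have to exceed about 15 Å$^{-1}$ to reach the force RMSE of Ref. [6], 116 meV/Å.

***Margin along the Widom line.*** If the bulk modulus is at most $K_{\max}$, then $f''\le K_{\max}/v_1$ on the interval, and

$$
\tfrac12M\le\frac{K_{\max}\,\Delta v^2}{16\,v_1}. \tag{6}
$$

A scaling inequality for Coulomb matter puts the bulk modulus of hydrogen below 700 GPa under these conditions (SM). We assume that the models respect this value. Table I applies Eq. (6) to two supercritical models, using the jumps that competing models show at the same temperatures. The true thresholds are lower, because the fluid softens near the Widom line.

**Table I.** Upper bounds on the error needed to make a supercritical model first order. Energies are in meV per atom.

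| Supercritical model | $T$ (K) | $v$ (Å$^3$) | Competing jump $\Delta v/v$ | $M/2$ at most | Test RMSE |
|---|---|---|---|---|---|
| MACE, PBE [6] | 1125 | 1.85 | 2% [5] | 0.21 | 2.0 |
| MACE, PBE [6] | 1125 | 1.85 | 3% [5] | 0.47 | 2.0 |
| MACE (M29), QMC [7] | 2400 | 2.11 | 3.9% (D2508 model [7]) | 0.88 | 4.8 |

Thus a local potential within 0.5 meV per atom of the model of Ref. [6], on every configuration, has a jump as large as the one found in Ref. [5]. Within 2 meV, a jump of 6% is possible. Larger test cells cannot reveal a larger discrepancy, since these bounds hold for all $N$.

Equation (2) also identifies what training must control. The modified loss of Ref. [6] penalizes the mean bias of the molecular phase. The order of the transition depends instead on a *second difference* of the error across the crossover. The term in Theorem 2 shifts the two phases equally.

Verifying $\Gamma<M$ excludes the jump for the reference itself. This needs *ab initio* dynamics only at the two ends of the interval. In the slowly relaxing middle, single-point calculations on model configurations suffice.

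The test is demanding. To second order in the error, the Gibbs-Bogoliubov bounds leave a slack of $N\,{\rm Var}(\phi)/k_BT$. Using the RMSE of Ref. [6] for the spread of $\phi$ at $N=128$, we estimate this slack at 5 meV per atom. Passing the test will therefore take errors of roughly 0.5 meV or less, or thermodynamic integration between model and reference.

***Conclusions.*** A supercritical MLIP with error at most $\varepsilon$ excludes the jumps with margin $M>2\varepsilon$. Every jump with $M<2\varepsilon$ occurs for some local potential within that error. For hydrogen, the disputed jumps are well inside the second class. The simulations of Refs. [5–7] may therefore all be correct for their own potentials, while their fitting errors leave the order of the *ab initio* transition open.

We have not estimated the range $R$ required in Theorem 2, and the proof needs it to be much larger than $r_0$. Nor do we claim that the actual error of any MLIP has the form of Eq. (4). The theorem shows that a bound on the size of the error cannot rule this form out.

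***Data availability.*** No data were generated. The simulation results quoted here are from Refs. [5–7].

---

# Supplemental Material

## I. Phase coexistence at finite range

The coarse-graining below follows Refs. [9,10], and the induction over contours follows Refs. [13,14]. Making the added term affine near each phase adapts the saturation idea of Ref. [11]. Lemma 2 combines Shearer's entropy argument [16] with Matheron's dead-leaves partition [17]. To our knowledge, its use in place of a cluster expansion is new.

### A. Statement and notation

Set $k_BT=1$ and take $r_0$ at least as large as the core diameter. Give each atom a charge $Q_i$, equal either to $1$ or to the vector $(1,a_i)$, where $a_i$ has range $r_0$. Integrals over configurations, and entropies, refer to the measure $\sum_Nd^{3N}r/N!$.

The limit $P(t)=\lim V^{-1}\ln\int e^{-U-t\cdot\sum Q_i}$ exists along cubes and is convex. Its transform $\psi(y)=\sup_t[-P(t)-t\cdot y]$ is the free energy per volume at charge density $y$ [15]. Let $\bar q(x)=\sum_iJ_R(x-r_i)Q_i$. The hard core confines all densities below to a fixed compact convex set $\mathcal K$.

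**Proposition.** *Let $w$ be Lipschitz on $\mathcal K$. Suppose that $\psi+w\ge0$, with equality exactly at two points $q_+\ne q_-$. For $\sigma=\pm$, suppose that $w$ equals an affine function $\ell_\sigma(y)=\lambda_\sigma\cdot y+c_\sigma$ on an open ball $B_\sigma$ around $q_\sigma$. Put $n=q_+-q_-$ and fix $\eta>0$. For all large $R$ there is a number $b$, tending to zero as $R\to\infty$, such that*

$$
U+\int w(\bar q)-b\,n\cdot\sum_iQ_i
$$

*has two equilibrium charge densities, one within $\eta$ of each $q_\sigma$.*

The convex function $\psi+\ell_\sigma$ agrees with $\psi+w$ on $B_\sigma$. It is therefore zero at $q_\sigma$ and positive elsewhere. By Legendre duality, $P(\lambda_\sigma)=c_\sigma$.

We choose small numbers $\zeta$ and $\delta$, in this order, and then take $R$ large. Constants $C$ do not depend on $\delta$, $R$ or the regions involved. All $o(\cdot)$ terms refer to $R\to\infty$ and are uniform in the regions. Throughout, $b=o(1)$.

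**Cubes.** Tile space with cubes of side $R$, and use the maximum-norm lattice distance between them. Cubes at distance 1 are adjacent, and connectedness refers to this adjacency. The *neighborhood* of a cube is the set of 27 cubes at distance at most 1. For a finite set $\Lambda$ of $|\Lambda|$ cubes, the *depth* of a cube is its distance to the complement. The cubes of depth 1 form $\partial\Lambda$.

**Spins.** Divide each cube into cells of side $s\approx\sqrt R$. The *core* of a cell consists of the points farther than $r_0$ from its faces. On each cell, let $y$ be $s^{-3}$ times the total charge in the core, computed from core atoms only. Then $\bar q=J_R*y+o(1)$ uniformly.

A cube has spin $\sigma$ if the average of $|y-q_\sigma|$ over it is at most $\zeta$. If this holds for neither sign, its spin is 0. Choose $\zeta<|n|/2$ so small that $\bar q\in B_\sigma$ on every cube whose whole neighborhood has spin $\sigma$. This remains true if the atoms of some of those cubes are replaced by the uniform density $q_\sigma$. A cube is *correct* if all cubes within distance 2 have the same nonzero spin.

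**Corridors.** The corridor of a face is the set of points within $r_0$ of it. It holds at most $CR^2$ atoms. Deleting them changes no spin and changes the energy by at most $CR^2$. Integrating over their positions gives a factor of at most $e^{CR^2}$. Hence, in any partition function constrained only through spins, we may require given corridors to be empty at the price of a factor $e^{CR^2}$ per face. The terms $U$ and $\sum Q_i$ are additive across empty corridors.

**Partition functions.** Let $D$ be a finite set of cubes, with a sign $\sigma_X$ assigned to each component $X$ of its complement. Let $q^{\rm out}=q_{\sigma_X}$ on $X$, and extend $y$ by $q^{\rm out}$. For atoms in $D$, define

$$
H_D=U-b\,n\cdot\sum_iQ_i+\int\big[w(\bar q_D)-1_{D^c}\,w(q^{\rm out})\big],\qquad\bar q_D=\bar q+J_R*(1_{D^c}\,q^{\rm out}). \tag{S1}
$$

Write $H^\sigma_\Lambda$ when all signs equal $\sigma$. Let $Z^\sigma(\Lambda)$ be the integral of $e^{-H^\sigma_\Lambda}$ over *admissible* configurations, those in which all cubes of depth at most 2 have spin $\sigma$. For these configurations $w=\ell_\sigma$ near the boundary, so

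$$
H^\sigma_\Lambda=U+(\lambda_\sigma-bn)\cdot\sum_iQ_i+c_\sigma R^3|\Lambda|+\sum_{c:\ {\rm depth}\ge2}\int_c(w-\ell_\sigma)(\bar q). \tag{S2}
$$

We call the last summand the *nonlinear term* of cube $c$. It is bounded by $CR^3$, and it vanishes if the neighborhood of $c$ has spin $\sigma$.

### B. Cost of incorrect cubes

**Lemma 1.** *There is $\tau>0$, independent of $\delta$ and $R$, such that the integral of $e^{-H_D}$ over configurations with at least $k$ incorrect cubes in $D$ is at most $\exp[-\tau R^3k+o(R^3)|D|]$.*

*Proof.* Put $\xi=\zeta/54$. For a finite set $\mathcal T$ containing $\lambda_\pm$, let $\psi_*(y)=\max_{t\in\mathcal T}[-P(t)-t\cdot y]$. This function is convex and $-\ell_\pm\le\psi_*\le\psi$, so $\psi_*(q_\pm)=-w(q_\pm)$. By compactness, we can choose $\mathcal T$ and $g>0$ such that

$$
\psi_*+w\ge g\ \text{ on }\mathcal K\setminus(B_+\cup B_-),\qquad\psi_*+\ell_\sigma\ge g\ \text{ where }|y-q_\sigma|\ge\xi/2 .
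$$

For the core of one cell,

$$
\int e^{-U+s^3\psi_*(y)}\le\sum_{t\in\mathcal T}e^{-s^3P(t)}\int e^{-U-t\cdot\sum Q_i}=e^{o(s^3)}. \tag{S3}
$$

Atoms outside the cores, the field $b$, and the replacement of $\bar q_D$ by $J_R*y$ together contribute $o(R^3)|D|$. The integral in the lemma is therefore at most $e^{o(R^3)|D|}$ times the supremum, over the allowed $y$, of $\exp\{-\int[\psi_*(y)+w(J_R*y)]\}$. Since $\psi_*(y)$ is constant outside a bounded set, this last integral equals $\int\mathcal E$, where

$$
\mathcal E=J_R*\psi_*(y)+w(J_R*y).
$$

Let $d_\sigma=J_R*|y-q_\sigma|$. At a point where $J_R*y\notin B_+\cup B_-$, Jensen's inequality gives $\mathcal E\ge g$. At a point where $J_R*y\in B_\sigma$,

$$
\mathcal E=J_R*\big[(\psi_*+\ell_\sigma)(y)\big]\ge0 .
$$

If also $d_\sigma\ge\xi$ there, the set $\{|y-q_\sigma|\ge\xi/2\}$ has kernel weight at least $\xi/(2\,{\rm diam}\,\mathcal K)$. Thus $\mathcal E\ge0$ everywhere, and $\mathcal E\ge g'>0$ wherever $\min_\sigma d_\sigma\ge\xi$.

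Suppose that $\min_\sigma d_\sigma<2\xi$ throughout the cubes within distance 3 of a cube $c$. Since $d_++d_-\ge|n|>4\xi$, continuity forces the same sign $\sigma$ throughout. For any $c'$ within distance 2 of $c$, the integral $\int_{c'}|y-q_\sigma|$ is at most the integral of $d_\sigma$ over the neighborhood of $c'$. That is less than $54\xi R^3=\zeta R^3$, so $c$ is correct.

Every incorrect cube therefore has a point within distance 3 at which $\min_\sigma d_\sigma\ge2\xi$. The functions $d_\sigma$ have Lipschitz constant $C/R$, so $\mathcal E\ge g'$ on a ball of radius $R/C$ around that point. These balls have bounded overlap, which gives $\int\mathcal E\ge\tau R^3k$. ∎

We also need a one-cube measure. With the affine energy $U+\lambda_\sigma\cdot\sum Q_i+c_\sigma R^3$, a single cube has partition function $e^{o(R^3)}$, because $P(\lambda_\sigma)=c_\sigma$. By Eq. (S3) and the bound on $\psi_*+\ell_\sigma$, spins other than $\sigma$ contribute at most $e^{-R^3/C}$. Let $\nu_0$ be this Gibbs measure conditioned on spin $\sigma$ and on empty corridors. Its entropy minus its mean energy is $o(R^3)$.

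### C. Free energies of the two phases

A *$\sigma$-trial measure* is a probability density $\nu$ of finite entropy on the admissible configurations of some finite $\Lambda'$, such that every cube has spin $\sigma$ with probability at least $1-\delta$. Define

$$
\Phi(\nu)={\rm Ent}(\nu)-\langle H^\sigma_{\Lambda'}\rangle_\nu,\qquad\pi_\sigma(b)=\sup_{\Lambda',\nu}\frac{\Phi(\nu)-C_1\delta R^3|\partial\Lambda'|}{|\Lambda'|}. \tag{S4}
$$

The constant $C_1$ is fixed in Lemma 2. By the Gibbs variational principle, $\Phi\le\ln Z^\sigma$ for every admissible density, with equality for the Gibbs measure.

Lemma 1 with $k=0$ gives $\pi_\sigma\le o(R^3)$. Products of $\nu_0$ on large boxes give the reverse bound, so $\pi_\sigma=o(R^3)$.

Every trial measure has mean charge density within $\zeta+\delta\,{\rm diam}\,\mathcal K+o(1)$ of $q_\sigma$, and we make this less than $\min(\eta,|n|/4)$. The class of trial measures does not depend on $b$. Hence $\pi_+-\pi_-$ is continuous in $b$ and increases with slope at least $R^3|n|^2/2$. Some $b=o(1)$ therefore gives

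$$
\pi_+=\pi_-=:\pi=o(R^3).
$$

We fix this $b$.

**Lemma 2.** *For every finite $\Lambda$, $\ \ln Z^\sigma(\Lambda)\ge\pi|\Lambda|-C\delta R^3|\partial\Lambda|$.*

*Proof.* Take a trial measure $\nu$ on $\Lambda'$, and let $\Lambda_0$ be the set of cubes of $\Lambda$ of depth at least 3. Fill $\Lambda\setminus\Lambda_0$ with independent samples of $\nu_0$.

Put the lattice translates of $\Lambda'$ that meet $\Lambda_0$ in uniformly random order, and give each an independent sample of $\nu$. Each cube of $\Lambda_0$ copies its atoms from the first translate that covers it. By symmetry, its *source* cube is uniformly distributed in $\Lambda'$.

Call a cube *intact* if its neighborhood lies in $\Lambda_0$ and is copied from a single translate. In all other cubes, delete the corridor atoms, which enforces the hard core. Each ordering now defines an admissible density on $\Lambda$, and $\ln Z^\sigma(\Lambda)$ is at least the average of $\Phi$ over orderings.

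*Non-intact cubes.* At most $C|\partial\Lambda|$ cubes have depth 3 or less. A deeper cube is intact if the first translate meeting its neighborhood contains that neighborhood. At least $|\Lambda'|$ translates meet the neighborhood. Those that fail to contain it have a boundary cube inside it, so there are at most $27|\partial\Lambda'|$ of them. The expected number of non-intact cubes is thus at most

$$
C|\partial\Lambda|+27\,|\Lambda_0|\,|\partial\Lambda'|/|\Lambda'| . \tag{S5}
$$

*Entropy.* Order the cubes of $\Lambda'$, and let $S_a$ be the entropy of cube $a$ conditioned on the earlier ones. Then $\sum_aS_a={\rm Ent}(\nu)$. Conditioning reduces entropy, so the marginal on any subset $A$ has entropy at least $\sum_{a\in A}S_a$. Since sources are uniform, the mean entropy in $\Lambda_0$ before deletion is at least $|\Lambda_0|\,{\rm Ent}(\nu)/|\Lambda'|$. Deleting the atoms in a region lowers the entropy by at most its volume, here $CR^2$ per non-intact cube.

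*Energy.* Split Eq. (S2) into contributions of single cubes. Before deletion, an intact cube has the same mean energy as its source. The deletions, and the changed surroundings of non-intact cubes, alter the remaining terms by at most $CR^2$ per non-intact cube, apart from the nonlinear terms of the non-intact cubes themselves.

For any ordering, each cube has a spin other than $\sigma$ with probability at most $\delta$. The nonlinear term of a non-intact cube, and that of its source, therefore have mean absolute value at most $C\delta R^3$.

For large $R$, each non-intact cube thus costs at most $C\delta R^3$ in entropy and energy together. By Eq. (S5),

$$
\ln Z^\sigma(\Lambda)\ge\frac{|\Lambda_0|}{|\Lambda'|}\big[\Phi(\nu)-C_1\delta R^3|\partial\Lambda'|\big]-C\delta R^3|\partial\Lambda|,
$$

which fixes $C_1$. Take the supremum over $\nu$, and use $\pi=o(R^3)$ to replace $|\Lambda_0|$ by $|\Lambda|$. ∎

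### D. Peierls estimate

**Lemma 3.** *Let $\delta$ be small and $R$ large. For both signs and every finite $\Lambda$ with connected complement, the Gibbs measure of $Z^\sigma(\Lambda)$ is a $\sigma$-trial measure. Consequently, by Eq. (S4),*

$$
\ln Z^\sigma(\Lambda)\le\pi|\Lambda|+C_1\delta R^3|\partial\Lambda| . \tag{S6}
$$

*Proof.* We use induction on $|\Lambda|$. Extend the spins by $\sigma$ outside $\Lambda$, so that all incorrect cubes lie in $\Lambda$. A *contour* is a connected component $D$ of the incorrect cubes, together with its spins. We use two standard geometric facts [14]:

- For each component $X$ of the complement of $D$, the cubes of $X$ adjacent to $D$ form a connected set. They are correct, so all cubes within distance 2 of them share one sign $\sigma_X$.
- Let $V$ be the union of $D$ and the bounded components $I$ of its complement. Any cube with spin other than $\sigma$ lies in $V$ for some contour whose unbounded component has sign $\sigma$.

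Fix such a contour and put $E=\Lambda\setminus V$, with $\sigma_E=\sigma$. Because the complement of $\Lambda$ is connected, each $I$ lies in $\Lambda$. Each $I$ is smaller than $\Lambda$ and has connected complement, so Eq. (S6) holds for it.

When the contour is present, the configurations in $E$ and in each $I$ are admissible. If the corridors along the boundary of $D$ are empty, then

$$
H^\sigma_\Lambda=H^\sigma_E+H_D+\sum_IH_I^{\sigma_I}. \tag{S7}
$$

To verify this, let $X$ run over $E$ and the sets $I$, and let $\bar q_X$ be the field of Eq. (S1) with background $q_{\sigma_X}$. Then $\bar q_\Lambda-\bar q_D=\sum_X(\bar q_X-q_{\sigma_X})$. We claim that at every point

$$
w(\bar q_\Lambda)-w(\bar q_D)=\sum_X\big[w(\bar q_X)-w(q_{\sigma_X})\big].
$$

If the support of the kernel lies in $D$, both sides vanish. If it misses $D$, it lies in one component, and there $\bar q_\Lambda=\bar q_X$ and $\bar q_D=q_{\sigma_X}$. Otherwise it meets $D$ and exactly one component. All the fields involved then lie in $B_{\sigma_X}$, where $w$ is affine. Integrating the claim gives Eq. (S7).

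By Lemma 1, the total weight of configurations containing the contour is at most

$$
e^{-\tau R^3|D|+o(R^3)|D|}\,Z^\sigma(E)\prod_IZ^{\sigma_I}(I).
$$

Conversely, admissible configurations in $E$ and $V$ with empty corridors between them join into an admissible configuration in $\Lambda$. Their energies add, by Eq. (S2). Hence

$$
Z^\sigma(\Lambda)\ge e^{-CR^2|D|}\,Z^\sigma(E)\,Z^\sigma(V).
$$

Divide the two bounds, applying Eq. (S6) to each $I$ and Lemma 2 to $V$. The volume terms cancel except for $-\pi|D|$. Also $|\partial V|+\sum_I|\partial I|\le C|D|$. The contour therefore has probability at most

$$
\exp\big[-(\tau-C\delta-o(1))R^3|D|\big]\le e^{-\tau R^3|D|/2}.
$$

At most $C^k$ contours with $|D|=k$ have a given cube in $V$. That cube has a spin other than $\sigma$ with probability at most $\sum_{k\ge1}C^ke^{-\tau R^3k/2}$, which is below $\delta$ for large $R$. ∎

### E. Proof of the Proposition

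Fix $R$ and let $\Lambda$ run through growing boxes. By Lemma 3, the mean charge density in $Z^\sigma(\Lambda)$ stays within $\eta$ of $q_\sigma$.

Now add an arbitrary field $t\cdot\sum Q_i$. The boundary conditions change $\ln Z^\sigma$ only by $O(|\partial\Lambda|)$. For the upper bound, drop the constraints. For the lower bound, fill the two outer layers with $\nu_0$ and leave the rest free. Both signs therefore give the same limiting pressure as a function of $t$.

Limit points of the derivatives of convex functions are subgradients of their limit. The two limiting densities are thus both equilibrium densities at $t=0$, and the free energy is affine between them. ∎

In each phase, the nonlinear terms average at most $C\delta$ per volume, and $\ln Z^\sigma$ is $o(1)$ per volume. The relative entropy per volume with respect to the Gibbs measure of $U+\lambda_\sigma\cdot\sum Q_i$ is therefore at most $C\delta+o(1)$. This is the closeness stated in the main text.

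## II. Construction of the added terms

### A. Proof of Theorem 2

Enlarge $[v_1,v_2]$ slightly, which changes $M$ by arbitrarily little. Let $p_0=[f(v_1)-f(v_2)]/\Delta v>0$ and $G(v)=f(v)+p_0v$. Then $G(v_1)=G(v_2)$ and $G(v_1)-\min G=M$.

Let $u_0=-G$ on $[v_1,v_2]$, continued as a constant on each side. Its oscillation is $M$, and $G+u_0\ge0$.

Define $u$ as follows. Near each $v_j$, take minus a supporting line of $G$ at $v_j$. Elsewhere, take a smooth function slightly above $u_0$, constant for small and large $v$. Join the pieces by a partition of unity. Then $u$ is as close to $u_0$ as we wish and affine near each $v_j$. By strict convexity, $G+u\ge0$, with equality only at $v_1$ and $v_2$.

Put $Q_i=1$ and $w(\rho)=\rho\,u(1/\rho)+p_0$. Then $\psi+w=\rho\,(G+u)$ for $\rho>0$, and $\psi+w=p_0$ at $\rho=0$. The function $w$ is affine near $1/v_1$ and $1/v_2$, so the Proposition applies. The resulting coexistence interval contains the original one.

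The constant $p_0$ does not affect the Gibbs measure. The field $b$ and any constant added to $u$ only shift the chemical potential. We may therefore center $u$ so that $|u|\le M/2+\eta$. Since $\int\bar\rho=N$, this gives $\|W\|\le M/2+\eta$. The force on an atom is at most $\sup|w'|\int|\nabla J_R|\le C/R$. ∎

### B. A term that leaves the virial unchanged

Put $Q_i=(1,a_i)$, and define

$$
f(v,m)=v\,\psi(1/v,m/v),\qquad G(m)=\min_v\,[f(v,m)+p_0v].
$$

The function $G$ is convex. We assume that the equilibrium value of $m$ increases strictly with $v$ on $[v_1,v_2]$. We also assume that, near $m_1$ and $m_2$, $G$ is finite and strictly convex and the minimizing $v$ is unique.

We have $G(m_j)\le f(v_j)+p_0v_j$. The minimum of $G$ equals $\min_v[f(v)+p_0v]$ and is attained in $[m_1,m_2]$. The oscillation of $G$ on this interval is therefore at most $M$.

Construct $u(m)$ from $G$ as in Sec. II A, and put $w(\rho,A)=\rho\,u(A/\rho)+p_0$. This function is Lipschitz, and it is affine near the only two zeros of $\psi+w$. The Proposition gives coexisting values of $m$ arbitrarily close to $m_1$ and $m_2$. The field $b$ adds only $o(1)$ to $\|W\|$.

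On a fixed periodic cell, the nonzero Fourier components of $\bar q$ and their derivatives decay faster than any power of $R$, because $J$ is smooth. Thus $W$ tends to $Nu(V/N)$ in Sec. II A and to $Nu(m)$ here, together with its derivatives when $a_i$ is smooth. If $m$ is unchanged by dilation, $Nu(m)$ has zero virial pressure.

### C. Removing a jump

Take $W=\alpha\int\bar\rho^{\,2}$ with $\alpha>0$. The hard core gives $\|W\|\le C\alpha$. In a periodic box, Jensen's inequality gives $W\ge\alpha N/v$.

Conversely, restrict to configurations with equally many atoms in the core of each cell of side $s\approx\sqrt R$, and none elsewhere. This costs $o(1)$ in free energy per atom and makes $\bar\rho=1/v+o(1)$.

The free energy of $U+W$ therefore converges to $f(v)+\alpha/v$ as $R\to\infty$, uniformly on compact intervals. The limit is strictly convex for every $\alpha>0$. On any compact range of $v$, the largest volume jump consequently tends to zero.

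## III. Upper bound on the bulk modulus

For electrons and protons, let $E_k$ and $E_C$ be the kinetic and Coulomb energies per atom at volume $v$, and let $\mathcal S$ be the entropy per atom. Dilating the equilibrium state leaves its entropy unchanged. The variational principle then gives

$$
f(v')\le E_k\,(v/v')^{2/3}+E_C\,(v/v')^{1/3}-T\mathcal S,
$$

with equality at $v'=v$. Comparing first derivatives gives the virial theorem, $3pv=2E_k+E_C$. Comparing second derivatives gives $Kv\le(10E_k+4E_C)/9$. With $e=E_k+E_C$, these combine to

$$
K\le2p-\frac{2e}{9v}.
$$

For $p\le180$ GPa, $v\ge1.75$ Å$^3$ and $e\ge-16$ eV, the right side is below 690 GPa. For comparison, Ref. [6] gives $e\approx-14.6$ eV for the crystal at 200 GPa. Table I uses $K_{\max}=700$ GPa and $1\ {\rm GPa\,Å^3}=6.24$ meV.
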